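\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\title[Extending finite group actions on surfaces]
{Extending finite group actions on surfaces beyond homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a closed surface in a closed oriented 3-manifold $M$, and suppose that each element of $G$ extends over $M$. When $M$ is an integer homology sphere, Ni, Wang and Wang proved that the whole action extends over a manifold 1-dominated by $M$. We find the exact homological range of this theorem. It holds for rational homology spheres with anisotropic linking form, and it fails, with $G$ cyclic, for some manifold of every other homology type. For arbitrary $M$, we show that the action extends over a submanifold of a connected summand bounded by incompressible tori. In particular, if $M$ is hyperbolic, then the action extends over $M$ or over $S^3$.
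\end{abstract}

\maketitle

\section{Introduction}

Manifolds, embeddings and group actions are smooth, and $Aut(\cdot)$ denotes the group of orientation-preserving diffeomorphisms. Actions are effective and preserve orientation. Homology has integer coefficients. The letters $M$ and $M'$ stand for closed connected oriented 3-manifolds, and $\Sigma_g$ for the closed connected oriented surface of genus $g$.

Let $G$ be a finite subgroup of $Aut(\Sigma_g)$ and let $e:\Sigma_g\to M$ be an embedding. We call $G$ {\it elementwise extendable} over $M$ with respect to $e$ if for every $\sigma\in G$ there is $\sigma'\in Aut(M)$ with $\sigma'\circ e=e\circ\sigma$. We call $G$ {\it extendable} if $\sigma\mapsto\sigma'$ can be chosen to be a homomorphism. When $e$ is not mentioned, we mean that some $e$ works. We write $M\succeq_1M'$, and say that $M$ {\it 1-dominates} $M'$, if there is a degree one map $M\to M'$.

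Say that $M$ has {\it property (D)} if every $G$ that is elementwise extendable over $M$ is extendable over some $M'$ with $M\succeq_1M'$. Ni, Wang and Wang proved that integer homology spheres have property (D) \cite[Theorem 1.2]{NWW}. This suggests the following question.

\begin{question}\label{q:main}
Does every $M$ have property (D)? If not, which conditions on the homology of $M$ imply it?
\end{question}

Let $\ell$ be the linking form on $\Tors H_1(M)$. The {\it homology type} of $M$ is the isomorphism class of the pair $(H_1(M),\ell)$. We call $M$ {\it anisotropic} if $H_1(M)$ is finite and $\ell(x,x)\neq0$ for all $x\neq0$. For instance, this holds whenever $|H_1(M)|$ is finite and square-free.

There is also a relative version of (D). A map $f$ is a {\it diffeomorphism over} an open set $U$ if $f:f^{-1}(U)\to U$ is a diffeomorphism. Say that $M$ has {\it property (RD)} if, whenever $G$ is elementwise extendable over $M$ with respect to $e$, there is a degree one map $f:M\to M'$ such that $f$ is a diffeomorphism over a neighborhood of $f(e(\Sigma_g))$ and $G$ is extendable over $M'$ with respect to $f\circ e$. Clearly (RD) implies (D).

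\begin{theorem}\label{thm:aniso}
$M$ has property (RD) if and only if it is anisotropic. In particular, every anisotropic $M$ has property (D).
\end{theorem}

No other homology type guarantees (D), even for a single periodic automorphism.

\begin{theorem}\label{thm:sharp}
For every homology type that is not anisotropic, there are a manifold $M$ of that type and a finite cyclic subgroup $G$ of some $Aut(\Sigma_g)$ such that $G$ is elementwise extendable over $M$, but is not extendable over any $M'$ with $M\succeq_1M'$.
\end{theorem}

These two theorems answer Question \ref{q:main}. The smallest counterexamples have $H_1(M)=\Z_4$ or $H_1(M)=\Z$ (Example \ref{ex:small}).

The next results make no assumption on homology. A {\it summand} of $M$ is a manifold $M_1$ with $M=M_1\#M_2$ for some $M_2$. Thus $S^3$ and $M$ are summands.

\begin{theorem}\label{thm:atoroidal}
Suppose that $M$ contains no incompressible torus. Then $G$ is elementwise extendable over $M$ if and only if it is extendable over a summand of $M$. In particular, if $M$ is hyperbolic or spherical, this happens if and only if $G$ is extendable over $M$ or over $S^3$.
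\end{theorem}

The case $M=S^3$ is \cite[Theorem 1.3]{NWW}. A manifold 1-dominates only finitely many others \cite{Liu}, so property (D) reduces elementwise extendability to group actions on finitely many manifolds. This consequence remains true where (D) fails.

\begin{theorem}\label{thm:finite}
For every $M$ there is a finite set of closed oriented 3-manifolds such that every $G$ that is elementwise extendable over $M$ is extendable over a member of this set.
\end{theorem}

Section \ref{sec:long} relates anisotropy to rational longitudes. In Section \ref{sec:ext} we prove an extension theorem for arbitrary $M$ (Theorem \ref{thm:structure}) and obtain the positive results. Section \ref{sec:obs} contains the obstructions and some examples. We finish the introduction with the earlier work that is closest to ours.

1. When every embedded torus in $M$ separates, \cite[Theorem 3.1]{NWW} extends $G$ over a manifold $M'$ with $M\succeq M'$. The relation $\succeq$ is generated by cutting along a separating torus and replacing one side by a solid torus whose meridian is the rational longitude of that side. It is shown there to imply $\succeq_1$ when $M$ is an integer homology sphere. By Theorem \ref{thm:sharp}, $\succeq$ cannot be replaced by $\succeq_1$ in that theorem, and by Example \ref{ex:flat} its hypothesis cannot be deleted. The periodic automorphisms extendable over $S^3$ are classified in \cite{NWW,WW}.

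2. The plan of decomposing the complement and replacing parts of it by balls and solid tori comes from \cite{Bo,Fl,NWW}; see also \cite{FY}. Filling compressible tori along dual slopes was used for spatial graphs by Flapan and Tamvakis \cite{FT}. In place of the compression bodies and annuli of \cite{NWW}, we use the classical method of realizing symmetries through the deformation theory of Kleinian groups; compare \cite[Section 2]{Pa}.

3. The connection between rational longitudes and homology in Section \ref{sec:long} is familiar from Dehn surgery; see for example \cite{LM,Le}. Periodic maps of large order were used by Mann and Nariman \cite{MN} to obstruct extensions of actions on the torus. Lemma \ref{lem:gysin} is in the spirit of Rong's work \cite{Ro} on maps between Seifert manifolds.

\section{Rational longitudes and the property ``anisotropic''}\label{sec:long}

Let $W$ be a compact connected oriented 3-manifold whose boundary is a torus. The kernel of $H_1(\partial W)\to H_1(W)$ is infinite cyclic. Write a generator as $d\lambda$, with $\lambda$ primitive and $d=d(W)\geq1$. The slope $\lambda$ is the {\it rational longitude}, and $d$ is its order in $H_1(W)$. Complete $\lambda$ to a basis $\lambda,\mu$. By duality, the image of $H^1(W)\to H^1(\partial W)$ is generated by the restriction of a primitive class $\phi$ with
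\begin{equation}\label{eq:phi}
\phi(\lambda)=0,\qquad \phi(\mu)=d.
\end{equation}
A surface dual to $\phi$ has boundary $\pm d\lambda$.

\begin{lemma}\label{lem:pinch}
(a) If $d(W)=1$, there is a degree one map from $W$ to a solid torus which is a diffeomorphism over a neighborhood of the boundary and sends $\lambda$ to the meridian.

(b) If $f:W\to W'$ has degree one and is a diffeomorphism between the boundaries, then $f$ preserves the rational longitude, $d(W')=d(W)$, and $H_1(W')$ is a direct summand of $H_1(W)$.
\end{lemma}

\begin{proof}
Part (a) is the usual pinch: send a surface bounded by $\lambda$ to a meridian disk, and the rest of $W$ to the complementary ball. For (b), Poincar\'e--Lefschetz duality shows that $f_*$ is split surjective on $H_1(W)$ and on $H_2(W,\partial W)$. The kernel of $H_1(\partial W)\to H_1(W)$ is the image of $H_2(W,\partial W)$, so $f_*$ carries it onto the corresponding kernel for $W'$.
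\end{proof}

\begin{lemma}\label{lem:knot}
Let $W$ be the exterior of a knot in $M$ with homology class $x$.

(a) If $H_1(M)$ is finite, then $d(W)$ is the order of $x$ divided by the order of $\ell(x,x)$.

(b) If $x$ is twice a primitive element of $H_1(M)/\Tors$, then $d(W)=2$.
\end{lemma}

\begin{proof}
Let $m$ be the meridian and $l$ a longitude. In (a), the kernel of $H_1(\partial W)\to H_1(W)$ is generated by $kl+am$, where $k$ is the order of $x$ and $\ell(x,x)=\pm a/k$. Hence $d(W)=\gcd(a,k)$. In (b), the exact sequence $H_2(M)\to H_2(M,W)=\Z\to H_1(W)$ shows that $m$ has order two in $H_1(W)$.
\end{proof}

\begin{proposition}\label{pro:aniso}
$M$ is anisotropic if and only if $d(W)=1$ for every compact connected $W\subset M$ whose boundary is a torus.
\end{proposition}

\begin{proof}
If $M$ is not anisotropic, Lemma \ref{lem:knot} gives a knot exterior with $d>1$. Conversely, suppose that $H_1(M)$ is finite and $d=d(W)>1$. Take a surface $F\subset W$ dual to $\phi$, and a loop $\gamma$ in the interior of $W$ with $\phi(\gamma)=1$. Then $\ell([\lambda],[\gamma])=\pm1/d$, so $[\lambda]\neq0$ in $H_1(M)$. A copy of $\lambda$ pushed out of $W$ misses $F$, so $\ell([\lambda],[\lambda])=0$.
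\end{proof}

\begin{example}\label{ex:aniso}
A linking form is anisotropic exactly when each $p$-primary part is $0$, a form on $\Z_p$, or, for odd $p$, the anisotropic form on $\Z_p\oplus\Z_p$. Indeed, if the exponent is $p^k$ with $k\geq2$, then all multiples of $p^{k-1}$ have self-linking zero. A quadratic form over $\mathbb F_p$ in at least three variables has a nontrivial zero, and over $\mathbb F_2$ the function $\ell(x,x)$ is linear.
\end{example}

\section{Extension of finite group actions}\label{sec:ext}

In this section we prove the following theorem, which has no hypothesis on $M$, and then derive the positive results of the introduction.

\begin{definition}
A {\it $G$-piece} of $M$ is a compact connected 3-dimensional submanifold $N\subset M$ with an action of $G$, such that each element of $G$, as a diffeomorphism of $N$, extends to an element of $Aut(M)$.
\end{definition}

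\begin{theorem}\label{thm:structure}
A finite subgroup $G$ of $Aut(\Sigma_g)$ is elementwise extendable over $M$ if and only if there are a summand $M_1$ of $M$, a $G$-piece $N$ of $M_1$, and an equivariant embedding of $\Sigma_g$ in the interior of $N$, such that every component of $\partial N$ is an incompressible torus in $M_1$. Moreover, the components of $\overline{M_1-N}$ can be taken to be irreducible.
\end{theorem}

We use three known results. The first is \cite[Lemma A.1]{Bo} and the second is the torus decomposition \cite[Theorem 1.9]{Ha}. The third combines Thurston's hyperbolization theorem, the Ahlfors--Bers deformation theory, and Marden's isomorphism theorem \cite{Ma}; see \cite[Chapter 7]{CM}. Here {\it atoroidal} means that every incompressible torus is boundary parallel. In the last two statements the boundary is allowed to be compressible.

\begin{theorem}\label{thm:spheres}
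Let $X$ be a compact connected oriented 3-manifold with nonempty boundary. Any two sphere systems that cut $X$ into a punctured $S^3$ and once-punctured prime factors differ by an element of $Aut(X)$ fixing $\partial X$.
\end{theorem}

\begin{theorem}\label{thm:tori}
A compact oriented irreducible 3-manifold contains a minimal system of disjoint incompressible tori that cuts it into atoroidal and Seifert pieces. This system is unique up to isotopy.
\end{theorem}

\begin{theorem}\label{thm:klein}
Let $Z$ be compact, connected, oriented, irreducible and atoroidal. Suppose that $\partial Z=\partial_0Z\sqcup\partial_1Z$, where $\partial_0Z$ consists of incompressible tori, and $\partial_1Z$ is nonempty and consists of surfaces of genus at least two.

(a) For every conformal structure on $\partial_1Z$, there are a geometrically finite Kleinian group $\Gamma$ and an orientation-preserving diffeomorphism $Z-\partial_0Z\to(\mathbb H^3\cup\Omega(\Gamma))/\Gamma$ which is conformal on $\partial_1Z$.

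(b) If an orientation-preserving diffeomorphism between two such manifolds is conformal on $\partial_1$, then some isometry agrees with it on $\partial_1$ and induces the same isomorphism of fundamental groups.
\end{theorem}

\begin{lemma}\label{lem:solid}
Let $G$ act on a disjoint union of oriented tori, preserving a choice of one slope on each torus. Then the stabilizer of each torus acts on its first homology by $\pm1$, and the action extends over solid tori having the chosen slopes as meridians.
\end{lemma}

\begin{proof}
The stabilizer of a torus preserves a flat metric. The linear part of each element is a finite order matrix in $SL_2(\Z)$ that preserves a slope, so it is $\pm I$. In suitable coordinates on $\partial D^2\times S^1$, the elements have the form $(z,w)\mapsto(\alpha z,\beta w)$ or $(\alpha\bar z,\beta\bar w)$. These formulas define an action on $D^2\times S^1$. Do this for one torus in each orbit and translate by $G$.
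\end{proof}

\begin{lemma}\label{lem:irred}
Let $N$ be a $G$-piece of $M$ with no spheres in its boundary. Let $W^\circ$ be the disjoint union of those prime factors of the components of $W=\overline{M-N}$ that have nonempty boundary. Then the components of $W^\circ$ are irreducible, $M^\circ=N\cup W^\circ$ is a summand of $M$, and $N$ is a $G$-piece of $M^\circ$. If $H_1(M)$ is finite, there is a degree one map $M\to M^\circ$ which is the identity on $N$ and a diffeomorphism over the interior of $N$.
\end{lemma}

\begin{proof}
Irreducibility is clear. We recover $M$ from $M^\circ$ by connected sums with the closed prime factors, and by connected sums of $M^\circ$ with itself, each of which adds an $S^1\times S^2$ summand. By Theorem \ref{thm:spheres}, an extension of $\sigma\in G$ can be changed, relative to $N$, to preserve a prime decomposition of $W$. It then permutes the punctured factors that meet $\partial W$, and extends over the balls that cap them off.

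If $H_1(M)$ is finite, every closed oriented surface in $M$ separates. So each component of $W$ has connected boundary, and has just one factor in $W^\circ$. Pinch the other factors to a ball.
\end{proof}

\begin{proposition}\label{pro:toral}
Let $N_0$ be a $G$-piece of $M$. There are a summand $M_1$ of $M$ and a $G$-piece $N_1$ of $M_1$, with boundary a possibly empty union of tori, that contains $N_0$ equivariantly in its interior. If $H_1(M)$ is finite, there is also a degree one map $M\to M_1$ which is the identity on $N_0$ and a diffeomorphism over a neighborhood of $N_0$.
\end{proposition}

\begin{proof}
Add an exterior collar to $N_0$, with the product action. By uniqueness of collars, the result is a $G$-piece. Inside this collar, add to $N_0$ a thinner collar and some free orbits of small 1-handles. This gives a $G$-piece $N$ whose boundary components all have genus at least two. Put $M_1=M^\circ=N\cup W^\circ$, as in Lemma \ref{lem:irred}. That lemma also provides the degree one map.

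Remove from $W^\circ$ an open product neighborhood of the tori of Theorem \ref{thm:tori}. Let $Z$ be the union of the remaining components that meet $\partial N$. These components have a boundary component of genus at least two, so they are not Seifert manifolds. Hence they satisfy the hypotheses of Theorem \ref{thm:klein}, with $\partial_1Z=\partial N$. By uniqueness of the tori, each $\sigma\in G$ has an extension $\sigma'\in Aut(M_1)$ that preserves $Z$.

Choose a $G$-invariant conformal structure on $\partial N$, and give the components of $Z$ the hyperbolic structures of Theorem \ref{thm:klein}(a). By part (b), there is an isometry $\hat\sigma$ of $Z$ which equals $\sigma$ on $\partial N$ and induces the same maps of fundamental groups as $\sigma'$. An isometry is determined by its restriction to the conformal boundary, so $\sigma\mapsto\hat\sigma$ is a homomorphism. Truncating the cusps equivariantly gives an action of $G$ on $Z$. Gluing along equivariant collars gives an action on $N_1=N\cup Z$, whose boundary is $\partial_0Z$.

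Each cusp subgroup is its own normalizer, and different cusps give non-conjugate subgroups. Therefore $\hat\sigma$ and $\sigma'$ permute the tori of $\partial_0Z$ in the same way and induce the same maps on their homology. So they are isotopic on $\partial_0Z$. After an adjustment in a collar, $\sigma'$ extends $\hat\sigma$ over $\overline{M_1-N_1}$. Thus $N_1$ is a $G$-piece.
\end{proof}

If $G$ is elementwise extendable with respect to $e$, then each extension $\sigma'$ preserves the normal orientation of $e(\Sigma_g)$. So it can be isotoped to equal $\sigma\times\mathrm{id}$ on a tubular neighborhood. Hence $N_0=\Sigma_g\times[-1,1]$ is a $G$-piece, and Proposition \ref{pro:toral} applies.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Suppose that $M_1$ and $N$ exist. An extension of $\sigma$ over $M_1$ preserves each component of $M_1-\Sigma_g$. After an isotopy relative to $\Sigma_g$, it is the identity on a given ball in $M_1-\Sigma_g$. It then extends over $M_1\#M_2$.

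Conversely, consider all pairs $(M_1,N)$ in which $M_1$ is a summand of $M$ and $N$ is a $G$-piece of $M_1$, bounded by tori, that contains $\Sigma_g$ equivariantly in its interior. Such pairs exist by Proposition \ref{pro:toral}. Choose one with the fewest boundary tori. By Lemma \ref{lem:irred}, we may assume that the components of $W=\overline{M_1-N}$ are irreducible. If $\partial N$ is compressible in $M_1$, then it is compressible in $W$ or in $N$. We exclude both cases.

Suppose that it is compressible in $W$. Then some components of $W$ are solid tori. Every $\sigma'$ permutes these components and their meridians. By Lemma \ref{lem:solid} we can add them to $N$, and we obtain a $G$-piece with fewer boundary tori.

Suppose that it is compressible in $N$, and let $T_1,\dots,T_k$ be all the boundary tori that compress in $N$. The compressing slope $m_i$ of $T_i$ is unique, because the kernel of $H_1(T_i)\to H_1(N)$ has rank at most one. So $G$ permutes the $m_i$. Compressing the $T_i$ gives a decomposition
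\[N=N^*\#V_1\#\cdots\#V_k,\]
where $V_i$ is a solid torus with boundary $T_i$ and meridian $m_i$. By Lemma \ref{lem:solid}, we can choose a $G$-invariant family of slopes $l_i$ that meet $m_i$ once, and the action extends over the Dehn filling of $N$ along the $l_i$. This filling turns each $V_i$ into $S^3$. So it is diffeomorphic to $N^*$, relative to the remaining boundary.

Let $W^*$ be the union of those components of $W\cup V_1\cup\dots\cup V_k$ that have nonempty boundary. Then $M_1$ is obtained from $N^*\cup W^*$ and the discarded closed components by $k$ connected sum operations. So $N^*\cup W^*$ is a summand of $M_1$. Each $\sigma'|_W$ permutes the $m_i$, so it extends over the $V_i$ and restricts to $W^*$. Hence $N^*$ is a $G$-piece of $N^*\cup W^*$. It contains $\Sigma_g$ equivariantly and has fewer boundary tori, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoroidal}]
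A summand of $M$ contains no incompressible torus. So $N=M_1$ in Theorem \ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:aniso}]
Apply Proposition \ref{pro:toral} to $\Sigma_g\times[-1,1]$. The summand $M_1$ is anisotropic. Every torus in $M_1$ separates, so each component $W$ of $\overline{M_1-N_1}$ has just one boundary torus. By Proposition \ref{pro:aniso}, $d(W)=1$.

The elements of $G$ extend over $M_1$, so they permute the rational longitudes of these components. Fill $N_1$ along the rational longitudes to get $M'$. By Lemma \ref{lem:solid}, the action extends over $M'$. By Lemma \ref{lem:pinch}(a), there is a degree one map $M_1\to M'$ which is the identity on $N_1$ and a diffeomorphism over its interior. Compose it with $M\to M_1$.
\end{proof}

Pinching the complement of the piece $N$ of Theorem \ref{thm:structure} in the same way gives a condition that includes both the anisotropic manifolds and those of Theorem \ref{thm:atoroidal}.

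\begin{corollary}\label{cor:tori}
If every incompressible torus in $M$ separates $M$ into two manifolds with $d=1$, then $M$ has property (D).
\end{corollary}

\begin{proof}
The tori of $\partial N$ remain incompressible in $M=M_1\#M_2$, where the sum is formed inside $N$. So each component of $\overline{M_1-N}$ has one boundary torus and has $d=1$. Filling as above gives $M\succeq_1M_1\succeq_1M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $N\subset M_1$ as in Theorem \ref{thm:structure}, with irreducible complementary components. Then $G$ is extendable over $N$ if $N$ is closed, and over the double of $N$ otherwise. It suffices to show that there are finitely many possibilities for $N$. We may assume that $\partial N\neq\emptyset$.

Write $N=N_1\#\cdots\#N_r$ with each $N_i$ prime and different from $S^3$. Glue the disjoint union of the $N_i$ to $\overline{M_1-N}$. Each of the $c$ resulting components is a closed $N_i$, or a union of irreducible manifolds along incompressible tori. So it is prime and different from $S^3$. The manifold $M_1$ is the connected sum of these components and $r-c$ copies of $S^1\times S^2$. Hence $r$ is bounded, and each $N_i$ is either a prime summand of $M$ or a submanifold of an irreducible summand $Q$ bounded by incompressible tori.

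Each $Q$ has finitely many such submanifolds up to diffeomorphism. If $\pi_1(Q)$ is virtually solvable, they are $I$-bundles over the torus or the Klein bottle. Otherwise their boundary tori can be isotoped to be parallel to the tori of Theorem \ref{thm:tori}, or vertical in the Seifert pieces. At most two of these boundary tori are mutually parallel. There are finitely many corresponding curve systems in each base orbifold, up to diffeomorphisms fixing the boundary and the cone points. Such diffeomorphisms lift to the Seifert piece, fixing its boundary.
\end{proof}

\section{Obstructions to 1-domination}\label{sec:obs}

We first finish the proof of Theorem \ref{thm:aniso}. The obstruction is homological.

\begin{lemma}\label{lem:translate}
Let $W$ be as in Section \ref{sec:long}, and let $p$ be a prime dividing $d=d(W)$. Suppose that a cyclic group $C$ of order $n=p^r$ acts on $W$, that it acts trivially on $H_1(W)$, and that a generator acts on $\partial W=H_1(\partial W;\mathbb R)/H_1(\partial W)$ as the translation by $\lambda/n$. Then $n<d\cdot|\Tors H_1(W)|$.
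\end{lemma}

\begin{proof}
Let $E$ be the group of all lifts of elements of $C$ to the universal abelian cover of $W$. It is a central extension of the cyclic group $C$ by $H_1(W)$, so it is abelian. Thus it is the abelianized orbifold fundamental group of $W/C$. The homology of the torus $\partial W/C$ has a basis $\bar\lambda,\mu$ with $n\bar\lambda=\lambda$, and $\bar\lambda$ maps to a generator of $C$. Hence
\[E=(H_1(W)\oplus\Z\bar\lambda)/\langle n\bar\lambda-\lambda\rangle .\]
Let $I\subset E$ be generated by the elements that have fixed points. The underlying space $\overline W$ of $W/C$ is an oriented 3-manifold, and $H_1(\overline W)=E/I$.

The class $\phi$ of (\ref{eq:phi}) extends to $E$ by $\phi(\bar\lambda)=0$. It vanishes on the torsion group $I$, so it defines a class in $H^1(\overline W)$. The dual of this class has boundary $\pm d\bar\lambda$. Therefore $d\bar\lambda\in I$.

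Let $x\in E$ be a nontrivial element with a fixed point. Its order $m$ equals the order of its image in $C$. So $x=u(n/m)\bar\lambda+y$, with $u$ prime to $p$ and $y\in H_1(W)$. Then $u\lambda+my=0$, so $y$ is torsion. The $p$-primary part of $\lambda$ is nonzero, hence so is that of $my$. As $m$ is a power of $p$, this gives $m<|\Tors H_1(W)|$.

The subgroups of $C$ are totally ordered, so the image of $I$ in $C$ has order less than $|\Tors H_1(W)|$. This image contains that of $d\bar\lambda$, which has order at least $n/d$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:aniso}]
If $M$ is not anisotropic, choose $W\subset M$ with $d=d(W)>1$, and a prime $p\mid d$. Let $G$ be generated by the translation of $T=\partial W$ by $\lambda/p^r$. Its elements are isotopic to the identity, so they extend over $M$.

Suppose that $f:M\to M'$ is as in (RD). The torus $f(T)$ is null-homologous, so it separates $M'$. The map $f$ sends $W$ with degree one onto one side $W'$, and $G$ acts on $W'$. By Lemma \ref{lem:pinch}(b), $W'$ has the same $\lambda$ and $d$ as $W$, and $H_1(W')$ is a direct summand of $H_1(W)$. So there is a bound $b$, depending only on $W$, for the order of a finite order automorphism of $H_1(W')$. The subgroup of $G$ that acts trivially on $H_1(W')$ has order at least $p^r/b$. For large $r$ this contradicts Lemma \ref{lem:translate}.
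\end{proof}

Theorem \ref{thm:sharp} needs more, because both the degree one map and the new embedding are arbitrary. We begin with models for the homology types.

\begin{lemma}\label{lem:model}
Every homology type that is not anisotropic is realized by a manifold $Y=Y_0\#Y_1\#\cdots\#Y_s$ such that

(a) $Y_1,\dots,Y_s$ are Seifert fibered over $S^2$;

(b) $Y_0$ contains a knot $K$ whose exterior $W$ is Seifert fibered over a disk with two cone points and has $d(W)>1$.
\end{lemma}

\begin{proof}
By \cite{Wa,KK}, every linking form is an orthogonal sum of cyclic forms $\langle a/p^k\rangle$ and of the following forms on $\Z_q\oplus\Z_q$, where $q=2^k$:
\[E_0^k=\frac1q\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
E_1^k=\frac1q\begin{pmatrix}2&1\\1&2\end{pmatrix}.\]
Lens spaces realize the cyclic forms, and copies of $S^1\times S^2$ realize the free part of $H_1$.

For the other forms, take odd integers with $b_1+b_2+b_3=1$. Perform $0$-surgery on an unknot and $q/b_i$-surgeries on three of its meridians. The result is Seifert fibered over $S^2(q,q,q)$. Its homology is generated by the meridians $y_0,\dots,y_3$ of the surgery link, with relations $y_1+y_2+y_3=0$ and $qy_i+b_iy_0=0$. So $y_0=0$, and $y_1,y_2$ form a basis of $H_1=\Z_q\oplus\Z_q$. Inverting the surgery matrix gives
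\[\ell(y_i,y_j)=(b_ib_j-b_i\delta_{ij})/q\qquad(i,j=1,2).\]
The triples $(1,1,-1)$ and $(-1,-1,3)$ give $E_0^k$ and $E_1^k$. Thus every homology type is realized by a connected sum as in (a). It remains to split off $Y_0$. In each of the following cases, $d(W)>1$ by Lemma \ref{lem:knot}.

(i) If $H_1$ is infinite, take $Y_0=S^1\times S^2$, and let $K$ be a curve on the Heegaard torus representing twice a generator.

(ii) If $\langle a/p^k\rangle$ occurs with $k\geq2$, take the corresponding lens space. Let $K$ be a curve on the Heegaard torus representing $p^{k-1}$ times a generator.

(iii) If $E_0^k$ or $E_1^k$ occurs, take the Seifert manifold above, and let $K$ be the first exceptional fiber. Its class is an odd multiple of $y_1$. This has order $q$, while its self-linking has order at most $q/2$.

(iv) Otherwise, some $p$-primary part is a diagonal form over $\mathbb F_p$ with a nontrivial zero. It therefore splits off $\langle1/p\rangle\oplus\langle-1/p\rangle$. Take $Y_0=L(p,1)\#L(p,-1)$, and let $K$ be the connected sum of the two cores.

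In (i), (ii) and (iv), $W$ is a union of two solid tori along an annulus that is incompressible in both. So it is Seifert fibered over a disk with at most two cone points. There are exactly two, because $W$ is not a solid torus. In (iii) this is clear.
\end{proof}

We now construct the examples. Fix $Y$ and $W$ as in Lemma \ref{lem:model}, and put $R=7+\sum_{j\geq1}\operatorname{rank}\pi_1(Y_j)$. Choose distinct primes $a_1,a_2,a_3$ that are larger than $42R$, $d(W)$, $|\Tors H_1(Y)|$, and all multiplicities of fibers in $W,Y_1,\dots,Y_s$. Put $A=a_1a_2a_3$.

Let $N$ be the exterior of a regular fiber in the Seifert fibered integer homology sphere with multiplicities $a_1,a_2,a_3$. It is a homology solid torus, and its longitude $\lambda_N$ is not its fiber slope $h_N$. Glue $N$ to $W$ along a torus $T$, so that $\lambda_N$ is the meridian of $K$. By composing the gluing with Dehn twists along $\lambda_N$, we can arrange that $h_N$ is not the fiber slope $h_W$ of $W$. Put
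\begin{equation}\label{eq:M}
M_0=N\cup_TW,\qquad M=M_0\#Y_1\#\cdots\#Y_s .
\end{equation}
Pinching $N$ to a solid torus gives a degree one map $M\to Y$ that is an isomorphism on homology. So $M$ has the homology type of $Y$. Also, $\pi_1(M)$ is generated by $R$ elements.

For a prime $P>A$, let $G_P$ be the subgroup of order $AP$ in the circle acting on $N$. Join a regular fiber to the three exceptional fibers by arcs whose projections to the base are embedded and meet only at their common endpoint. The regular fiber and the $G_P$-translates of these arcs form a connected invariant graph. Let $\Sigma$ be the boundary of an invariant regular neighborhood of this graph. It is a closed connected surface, $G_P\subset Aut(\Sigma)$, and $\Sigma$ meets all three exceptional fibers. So
\begin{equation}\label{eq:stab}
\text{there are points $z_1,z_2,z_3$ whose stabilizers have orders $a_1,a_2,a_3$.}
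\end{equation}
Each element of $G_P$ is isotopic to the identity on $N$. Hence $G_P$ is elementwise extendable over $M$.

The next lemma uses the following results, together with geometrization.
\begin{itemize}
\item A closed orientable irreducible 3-manifold with infinite fundamental group either has a bound on the orders of the finite groups acting on it, or admits a circle action \cite[Theorem 4.1]{Ko}. In the second case it is Seifert fibered over an orientable base \cite{Ra}.
\item A finite group acting on a closed geometric 3-manifold preserves a geometric structure \cite{MS,DL}.
\item A finite group acting on a closed orientable 3-manifold preserves a finite system of disjoint spheres that cuts it into punctured irreducible manifolds \cite{MY}.
\end{itemize}

\begin{lemma}\label{lem:action}
Suppose that $\pi_1(M')$ is generated by $R$ elements and that $|\Tors H_1(M')|$ is prime to $A$. Then the following holds for all sufficiently large primes $P$. If $G_P$ acts on $M'$ and satisfies (\ref{eq:stab}), then $M'$ is Seifert fibered over an orientable hyperbolic orbifold having three distinct cone points whose orders are divisible by $a_1,a_2,a_3$ respectively.
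\end{lemma}

\begin{proof}
Write $G=G_P$. We first consider an irreducible summand $Q$ of $M'$, with infinite fundamental group, on which $G$ acts non-freely. There are finitely many such summands, so for large $P$ the manifold $Q$ is Seifert fibered over an orientable base $O$. The action preserves a geometric structure. An element of prime order at least $7$ cannot fix a point of a closed flat or Nil manifold, by the crystallographic restriction. So $O$ is hyperbolic.

A surface subgroup of index $k$ in $\pi_1(O)$ has rank $2-k\chi(O)$, and this is at most $k(R-1)+1$. Hence $-\chi(O)<R$, and $O$ has fewer than $42R$ orientation-preserving isometries. All prime factors of $|G|$ exceed $42R$, so $G$ acts trivially on $O$. Therefore $G$ lies in the circle of vertical translations of $Q$. A point on a fiber of multiplicity $m$ then has a stabilizer of order $\gcd(m,AP)$.

If $Q=M'$, this proves the lemma. For other $Q$, it shows that $G$ has no global fixed point on $Q$ when $P$ is large. We now exclude the remaining cases.

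{\it Case 1: $\pi_1(M')$ is finite.} The lifts of $G$ to $S^3$ form a finite subgroup $E$ of $SO(4)$. The stabilizer in $E$ of a lift of $z_i$ is generated by a rotation $r_i$ of order $a_i$ about a great circle. Under $SO(4)\to SO(3)\times SO(3)$, both components of $r_i$ have order $a_i\geq7$. So both projections of $E$ are cyclic or dihedral, and $r_1,r_2,r_3$ lie in one maximal torus. Each $r_i$ then fixes one of the two coordinate circles of this torus. Two of them fix the same circle, which contradicts (\ref{eq:stab}).

{\it Case 2: $M'$ is not irreducible.} Take an invariant sphere system as above with the fewest spheres. It is nonempty, and no complementary piece is a ball. Let $\mathcal G$ be the dual graph, and let $G_0$ be the kernel of the action of $G$ on $\mathcal G$. Call a vertex {\it special} if it has valence at least three or its piece is not simply connected. The other vertices have valence two.

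By Grushko's theorem, $b_1(\mathcal G)$ plus the number of pieces that are not simply connected is at most $R$. Suppose that there is a special vertex, and erase the other vertices. By an Euler characteristic count, the resulting graph has at most $3R$ edges. All prime factors of $|G|$ exceed $6R$, so $G$ fixes its oriented edges, and $G_0=G$. If there is no special vertex, then $\mathcal G$ is a circle. As $|G|$ is odd, $G$ acts on it by rotations, so $G_0$ contains all point stabilizers. In both cases $A$ divides $|G_0|$.

The cyclic group $G_0$ rotates each sphere of the system. Cap off a piece containing $z_1$. This gives an irreducible summand $Q$ on which $G_0$ acts with a circle of fixed points. If $\pi_1(Q)$ were infinite, then $G_0=G$, and we have excluded this above. So $H_1(Q)$ is finite, of order prime to $a_1$. By Smith theory, the fixed set in $Q$ of the subgroup of order $a_1$ is a single circle. This must be the circle fixed by $G_0$. But then $G_0$ fixes $z_1$, contrary to (\ref{eq:stab}).
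\end{proof}

For a Seifert manifold $B$, let $L(B)$ be the least common multiple of the multiplicities of its fibers.

\begin{lemma}\label{lem:gysin}
Let $B$ and $B'$ be closed oriented Seifert manifolds over orientable hyperbolic orbifolds, with regular fibers $h$ and $h'$. If $f:B\to B'$ satisfies $f_*(h)=h'^{\,k}$, then $kL(B')$ divides $L(B)\deg f$.
\end{lemma}

\begin{proof}
Let $\Delta=\pi_1(B)/\langle h\rangle$, and let $F$ be the underlying surface of the base. Since $B$ is aspherical, it is homotopy equivalent to a circle bundle over $K(\Delta,1)$. Consider the Gysin homomorphism $\tau:H_2(\Delta)\to H_3(B)=\Z$. It represents a class by a closed surface, pulls back the circle bundle, and maps the total space to $B$. Counting preimages of a generic fiber identifies $\tau$, up to sign, with $H_2(\Delta)\to H_2(F)=\Z$.

If the cone orders are $m_i$, there is an exact sequence
\[H_2(\Delta)\longrightarrow H_2(F)=\Z\longrightarrow\bigoplus_iH_1(\Z_{m_i}),\]
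in which $1$ maps to $(1,\dots,1)$. So the image of $\tau$ is $L(B)\Z$, and likewise the image of $\tau'$ is $L(B')\Z$. The map $f_*$ is a morphism of central extensions which is multiplication by $k$ on the kernels. If $\rho:\Delta\to\Delta'$ is the induced map, then naturality gives $f_*\tau=k\,\tau'\rho_*$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:nomap}
The manifold $M$ of (\ref{eq:M}) does not 1-dominate any Seifert manifold $M'$ as in the conclusion of Lemma \ref{lem:action}.
\end{lemma}

\begin{proof}
Let $h'$ be the regular fiber of $M'$, and let $\Delta'=\pi_1(M')/\langle h'\rangle$. The group $\pi_1(M')$ is torsion-free, and the centralizer of a nontrivial element of the Fuchsian group $\Delta'$ is cyclic. Replace each cone order of the base by its largest divisor that has only the prime factors $a_1,a_2,a_3$. At least three cone points of order at least $7$ survive. So we obtain a quotient $\Delta''$ of $\Delta'$ which is a cocompact Fuchsian group, and in which every element of finite order prime to $A$ dies.

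We claim that
\begin{equation}\label{eq:index}
\begin{array}{c}
\text{if $S$ is one of $W,Y_1,\dots,Y_s$, then every homomorphism}\\
\text{$\pi_1(S)\to\Delta'$ has image of infinite index.}
\end{array}
\end{equation}
If the fiber of $S$ has nontrivial image, then the whole image is cyclic. Otherwise the image is generated by elements of finite order prime to $A$, so it dies in $\Delta''$. This proves (\ref{eq:index}).

Suppose that $M\succeq_1M'$. Since $M'$ is aspherical, the degree one map factors up to homotopy through $M_0\vee Y_1\vee\dots\vee Y_s$. By (\ref{eq:index}), it has degree zero on each $Y_j$ with $j\geq1$. So there is a degree one map $f:M_0\to M'$. Let $\rho:\pi_1(M_0)\to\Delta'$ be the induced epimorphism.

{\it Step 1: $\rho(h_N)=1$.} Otherwise $\rho(\pi_1N)$ is cyclic. Since $H_1(T)\to H_1(N)$ is onto, we get $\rho(\pi_1N)=\rho(\pi_1T)\subset\rho(\pi_1W)$. Then $\rho(\pi_1W)=\Delta'$, contrary to (\ref{eq:index}).

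{\it Step 2: $\rho(\pi_1W)$ is cyclic.} This is clear if $\rho(h_W)\neq1$. Otherwise $\rho$ kills two different slopes of $T$, so $\rho(\pi_1T)$ is finite. The group $\rho(\pi_1W)$ is then generated by the images $x_1,x_2$ of loops around the two cone points, and $x_1$, $x_2$, $x_1x_2$ all have finite order. By (\ref{eq:index}) this Fuchsian group is not cocompact, so it is a free product of cyclic groups. By Serre's lemma \cite[I.6.5]{Se}, $x_1$ and $x_2$ fix a common vertex of its Bass--Serre tree. So the group is cyclic.

{\it Step 3: replacing $W$ by a solid torus.} Let $\lambda,\mu,\phi,d$ be the data of $W$, as in (\ref{eq:phi}). By Step 2, $f_*(\pi_1W)$ is abelian, and it is torsion-free. Since $b_1(W)=1$, there is $t\in\pi_1(M')$ with $f_*(\gamma)=t^{\phi(\gamma)}$ for all $\gamma\in\pi_1(W)$. After a homotopy, $f|_W$ factors through a circle that maps to the loop $t$.

Let $B=N\cup V$ be the Dehn filling of $N$ along $\lambda$. Since $\phi(\lambda)=0$, the map from $T$ to this circle extends over the solid torus $V$. This defines $f_1:B\to M'$. The difference $\deg f-\deg f_1$ is the degree of a map $W\cup V\to M'$ that factors through a circle. So $\deg f_1=1$. The core $c$ of $V$ is homotopic to $\mu$, so $f_{1*}(c)=t^d$.

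{\it Step 4: the contradiction.} Let $j$ be the geometric intersection number of $\lambda$ and $h_N$. If $j=0$, then $\pi_1(B)$ is generated by torsion and cannot map onto $\pi_1(M')$. So $j\geq1$, and $B$ is Seifert fibered over the hyperbolic orbifold $S^2(a_1,a_2,a_3,j)$. We may orient $h_N$ so that $c^j=h_N$. By Step 1, $f_{1*}(h_N)=h'^{\,k}$ for some $k$. Thus
\[t^{dj}=h'^{\,k}.\]
The image of $t$ in $\Delta'$ has finite order, so $t^{L(M')}=h'^{\,u}$ for some $u$. Comparing the two equations gives $kL(M')=udj$. By Lemma \ref{lem:gysin}, $kL(M')$ divides $L(B)=\operatorname{lcm}(A,j)$. Hence $dj$ divides $\operatorname{lcm}(A,j)$, and so $d$ divides $A$. This is impossible, because $1<d<a_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $M$ as in (\ref{eq:M}). By Liu's theorem \cite{Liu}, $M$ 1-dominates only finitely many manifolds $M'$. For each of them, $\pi_1(M')$ is a quotient of $\pi_1(M)$ and $H_1(M')$ is a direct summand of $H_1(M)$. So Lemma \ref{lem:action} applies to each of them, and we choose a prime $P$ that is large enough for all.

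The group $G_P\subset Aut(\Sigma)$ is elementwise extendable over $M$. If it were extendable over one of the $M'$, with respect to any embedding, then the action on $M'$ would satisfy (\ref{eq:stab}). Lemmas \ref{lem:action} and \ref{lem:nomap} would then contradict each other.
\end{proof}

We conclude with two examples and a question.

\begin{example}\label{ex:small}
Let $W$ be the orientable twisted $I$-bundle over the Klein bottle. It is fibered over a disk with two cone points of order two, and $d(W)=2$. It is a knot exterior both in $L(4,1)$ and in $S^1\times S^2$. Taking $s=0$ and $(a_1,a_2,a_3)=(307,311,313)$, we obtain irreducible graph manifolds $N\cup W$ without property (D), with first homology $\Z_4$ and $\Z$ respectively. Every $M$ with $|H_1(M)|\leq3$ is anisotropic, so the order four is the least possible.
\end{example}

\begin{example}\label{ex:flat}
Let $\omega=e^{2\pi i/3}$ and $T=\mathbb C/\Z[\omega]$. Let $M$ be the mapping torus of $\omega$, a flat manifold with $H_1(M)=\Z\oplus\Z_3$. Let $G\cong A_4$ be generated by $\omega$ and the translations of order two. Both kinds of generators extend over $M$, so $G$ is elementwise extendable over $M$. We show that $G$ is not extendable over $M'$ if there is a map $M\to M'$ of any nonzero degree, or if $M\succeq M'$ in the sense of \cite{NWW}.

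Suppose that $G$ acts on $M'$, extending its action on $T\subset M'$. Since $G$ preserves no slope, $T$ is non-separating and incompressible. Otherwise the rational longitude or the compressing slope on one side would be invariant.

Suppose first that there is a map $M\to M'$ of nonzero degree. Then $\pi_1(M')$ is virtually abelian, and it is an HNN extension over $\Lambda=\pi_1(T)$. So $\pi_1(M')=\Lambda\rtimes\langle s\rangle$, where $s$ acts by a finite order matrix $\theta\in SL_2(\Z)$. The image of $\pi_1(M)$ has finite index, so $\pi_1(M)$ injects, by comparison of ranks. Hence $\theta$ has order $3$ or $6$, and $\det(1-\theta)$ is odd.

Lift a translation of order two to a map $v$ of the universal cover of $M'$ that preserves the plane over $T$ stabilized by $\Lambda$. Then $v$ commutes with $\Lambda$, and $v^2=u\in\Lambda-2\Lambda$. As $v$ preserves the class dual to $T$, we have $vsv^{-1}=ws$ for some $w\in\Lambda$. Conjugating twice gives $(1-\theta)u=2w$. This forces $u\in2\Lambda$, a contradiction. In particular $M'\neq M$.

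Now consider $\succeq$. Let $Q$ be $M$ or a manifold of Heegaard genus at most one. Then $Q$ is prime, and its separating tori are compressible. (A separating incompressible torus in $M$ would give an epimorphism from $\pi_1(M)$ to $\Z_2*\Z_2$.) Write $Q=N\cup W$ along a torus, and replace $W$ by a solid torus.

If the torus compresses in $W$, the result is a summand of $Q$. If it compresses in $N$, then $N=V\#Q'$ with $V$ a solid torus, and $Q=(V\cup W)\#Q'$. Either $Q'=S^3$ and the result has Heegaard genus at most one, or $V\cup W=S^3$ and the result is $Q$. So $M\succeq M'$ implies that $M'=M$ or that $M'$ contains no incompressible torus. We have excluded both.
\end{example}

Theorem \ref{thm:aniso} decides property (RD) for each individual manifold. For property (D) we have determined the homology types that guarantee it, but not the individual manifolds that have it.

\begin{question}
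Which manifolds outside Corollary \ref{cor:tori} have property (D)? If $M$ is a rational homology sphere and $G$ is elementwise extendable over $M$, is $G$ extendable over the target of some map of nonzero degree from $M$?
\end{question}

\end{document}
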